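\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Nilp}{Nilp}
\DeclareMathOperator{\SSupp}{SS}
\DeclareMathOperator{\cind}{c-ind}
\newcommand{\sExt}{\mathcal{E}xt}
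\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\F}{\mathbf F}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\V}{\mathbf V}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\Fbar}{\overline{\mathbf F}_p}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Dbc}{D^b_{\mathrm{coh}}}
\newcommand{\m}{\mathfrak m}

\begin{document}

\title{Nilpotent singular support on the Emerton--Gee stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which coherent complexes on the Emerton--Gee stack $\cX_d$ of a $p$-adic field $K$ have bounded Ext groups: they are exactly those with nilpotent singular support. It follows that all Ext groups on $\cX_d$ are bounded if and only if $\GL_d(K)$ has no element of order $p$. This is the spectral counterpart of the theorem of Lazard and Serre on the cohomological dimension of $p$-adic Lie groups. The main geometric input is that every coherent sheaf on $\cX_d$ has cohomology in only finitely many degrees, although $\cX_d$ has infinite cohomological dimension for $d\ge 2$. We impose no condition on $p$, $K$ or $d$.
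\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $K$ be a finite extension of $\Q_p$ and let $d\geq 1$. Let $\cO$ be the ring of integers of another finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field $\F$. The categorical $p$-adic Langlands program of Emerton--Gee--Hellmann \cite[\S 6.1]{EGH} compares two categories.
\begin{itemize}
\item The first is the derived category of smooth representations of $\GL_d(K)$ on $\varpi$-power torsion $\cO$-modules.
\item The second is the category $\Coh(\cX_d)$ of bounded coherent complexes on the Emerton--Gee stack \cite{EG}, the formal algebraic stack over $\Spf\cO$ which classifies \'etale $(\varphi,\Gamma)$-modules of rank $d$.
\end{itemize}
Bounded complexes of finitely presented representations are conjectured to embed fully faithfully into $\Coh(\cX_d)$. Such an embedding has been constructed for $\GL_2(\Q_p)$, with $p\ge5$ and a fixed central character \cite{DEG}.

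In the first category, the vanishing of Ext groups in large degrees is governed by a theorem of Lazard and Serre \cite{Laz,Ser}: a compact open subgroup of $\GL_d(K)$ has finite $p$-cohomological dimension if and only if it has no element of order $p$. In the second category there are two reasons to expect no vanishing. The stack $\cX_d$ is usually singular, so local Ext groups are unbounded. It also has non-reductive stabilizers in characteristic $p$, so even the cohomology of a single coherent sheaf could be unbounded. This raises the question of which objects of $\Coh(\cX_d)$ have bounded Ext groups.

A related question concerns nilpotent singular support. This condition is part of the integral conjecture of Fargues--Scholze for $\ell\neq p$ \cite{FS}. In the $p$-adic setting it was considered for one block of $\GL_2(\Q_p)$ in \cite[Remark 5.5.5]{JNWE}, without a general definition, and its role in general has been unclear.

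We answer both questions. The first result disposes of the stabilizers.

\begin{thm}\label{thm:A}
For every $\cF\in\Coh(\cX_d)$ we have $H^i(\cX_d,\cF)=0$ for all $i\gg0$.
\end{thm}

\begin{rmk}\label{rmk:global}
This is a global property of $\cX_d$. For $d=2$, a nonsplit self-extension of the trivial character has automorphism group $\Gm\times\Ga$. Its residual gerbe is closed in some open substack of $\cX_2$, and the structure sheaf of the gerbe has cohomology $H^*(\Ga,\F)$, which is unbounded. So the theorem fails for open substacks. The bound also cannot be uniform in $\cF$, because $B\GL_2$ is a closed substack of $\cX_2$.
\end{rmk}

The stack of singularities $\Sing_d$ of $\cX_d$ classifies pairs $(D,\xi)$, where $D$ is a $(\varphi,\Gamma)$-module and $\xi\colon D\to D(1)$ is a morphism to its Tate twist. Let $\Nilp_d\subset\Sing_d$ be the locus where $\xi$ is nilpotent. Every $\cF\in\Coh(\cX_d)$ has a singular support $\SSupp(\cF)\subset\Sing_d$ (Definition~\ref{def:SS}). Our main theorem is the following.

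\begin{thm}\label{thm:B}
For $\cF\in\Coh(\cX_d)$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\SSupp(\cF)\subset\Nilp_d$.
\item For every $\cG\in\Coh(\cX_d)$ we have $\Ext^n(\cF,\cG)=0$ for $n\gg0$.
\item For every $\cG\in\Coh(\cX_d)$ we have $\Ext^n(\cG,\cF)=0$ for $n\gg0$.
\item $\Ext^n(\cF,\cF)=0$ for $n\gg0$.
\end{enumerate}
\end{thm}

The condition of Lazard and Serre then appears on the spectral side.

\begin{thm}\label{thm:C}
The following are equivalent.
\begin{enumerate}[(i)]
\item For all $\cF,\cG\in\Coh(\cX_d)$ we have $\Ext^n(\cF,\cG)=0$ for $n\gg0$.
\item $[K(\zeta_p):K]>d$.
\item $\GL_d(K)$ has no element of order $p$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:B} also shows that nilpotent singular support is forced on any categorical $p$-adic correspondence, however it is constructed.

\begin{cor}\label{cor:D}
Let $\mathfrak A$ be an exact fully faithful functor from a full triangulated subcategory of the derived category of smooth representations to $\Coh(\cX_d)$. Let $U\subset\GL_d(K)$ be a compact open subgroup such that $\pi=\cind_U^{\GL_d(K)}\F$ lies in this subcategory. Then $\mathfrak A(\pi)$ has nilpotent singular support if and only if $U$ has no element of order $p$.
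\end{cor}

Finally, we show that the individual Ext groups have finite length when only finitely many irreducible Galois representations occur in the support of one of the two complexes (Corollary~\ref{cor:finitelength}).

\subsection{Summary of the proof}

Theorems~\ref{thm:A} and \ref{thm:B} both follow from one statement about the stack of singularities, Theorem~\ref{thm:key}. It says that coherent sheaves on $\Sing_d$ have bounded cohomology, and that the cohomology of a $\Gm$-equivariant coherent sheaf on $\Nilp_d$ involves only finitely many weights.

\subsubsection*{Step 1: Splitting off a simple subobject}
Pairs $(D,\xi)$ over $\Fbar$ form an abelian category, whose simple objects of rank at most $d$ fall into finitely many families parametrized by tori $\Lambda$. We argue by induction on $d$ and on the dimension of the support. Up to sheaves with smaller support, we would like to write a given sheaf as a pushforward from a stack of pairs equipped with a simple subobject.

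\subsubsection*{Step 2: The failure of properness}
The map which forgets the subobject is not proper, because on $\cX_d$ a family of reducible representations can specialize to an irreducible one. It becomes proper once the parameter $\lambda\in\Lambda$ of the subobject is remembered. We therefore prove the theorem for $\Sing_d\times S$, for all parameter schemes $S$ at once, and compactify $\Lambda$. By induction, a local equation of the boundary acts invertibly on almost all cohomology groups. This allows us to discard the boundary, where the subobject no longer exists.

\subsubsection*{Step 3: Contraction}
The stack of pairs with a simple subobject maps to the stack of quotients. Scaling the subobject contracts both the extension classes and the unipotent automorphisms. For this reason the pushforward preserves bounded coherent complexes, even in characteristic $p$. This lowers $d$ and completes the induction.

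\subsubsection*{Step 4: Cohomology operators}
By B\"ockle--Iyengar--Pa\v sk\=unas \cite{BIP}, $\cX_d$ is a local complete intersection. So the local Ext sheaves assemble into a $\Gm$-equivariant coherent sheaf on a thickening of $\Sing_d$. If this sheaf is supported on $\Nilp_d$, the local-to-global spectral sequence has finitely many nonzero terms. Otherwise a characteristic polynomial built from $\xi$ produces a non-nilpotent self-extension.

\subsection{Earlier work}

The closest earlier result is due to Hansen--Mann \cite[Theorem 3.7.3]{HM}. They prove that Ext groups between coherent complexes with quasicompact support are bounded on the stack of $L$-parameters over $\overline{\Q}_\ell$, for $\ell\ne p$. Their proof combines generation by Eisenstein series, due to Takaya, with estimates on central weights obtained from a contraction principle \cite[\S\S 2.13, 3.5--3.7]{HM}. Steps 1 and 3 use the same combination; weight arguments of this kind go back to Teleman \cite{Tel} and Halpern-Leistner \cite{HL}. In the setting of \cite{HM} the Eisenstein maps are proper, and the stack has a good moduli space whose components are affine, so the analogue of Theorem~\ref{thm:A} is immediate. Neither property is available for $\cX_d$.

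For affine quotient stacks in characteristic $p$, boundedness of coherent cohomology is known under a good filtration hypothesis, by work of van der Kallen and Srinivas \cite{vdK,SvdK}. We use neither good filtrations nor a quotient presentation. For $\GL_2(\Q_p)$, many Ext groups are computed from explicit presentations in \cite{JNWE,DEG}. We know of no earlier boundedness result for general $K$ and $d$.

Singular support is due to Avramov--Buchweitz \cite{AB} and Arinkin--Gaitsgory \cite{AG}, and rests on the operators of Gulliksen and Eisenbud \cite{Gul,Eis}. Versions for formal schemes and stacks appear in \cite{AGKRRV,Zhu}, and Min \cite{Min} identifies the cotangent complex of $\cX_d$. In \S\ref{ss:operators} we give a direct construction of the part of this theory that we need, and we claim no novelty for it.

\subsection{Notation and conventions}

We write $G_K$ for the absolute Galois group of $K$, $\omega$ for the mod $p$ cyclotomic character, and $r=[K(\zeta_p):K]$ for the order of $\omega$. A \emph{coefficient ring} is a finite type $\cO$-algebra killed by a power of $\varpi$. All our stacks are classical and limit preserving, and we evaluate them only on coefficient rings. A \emph{$(\varphi,\Gamma)$-module} is always projective and \'etale. For a coherent sheaf $\cQ$ we put $\V(\cQ)=\Spec\Sym\cQ$. Pullbacks of sheaves are underived.

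\section{Geometric preparations}

This section collects what we need about $\cX_d$, and describes its stack of singularities as a moduli stack of pairs.

\subsection{The Emerton--Gee stack}

A $(\varphi,\Gamma)$-module over a coefficient ring $A$ is a finite projective module over a ring $\mathbf A_{K,A}$, with commuting semilinear actions of $\varphi$ and of $\Gamma\cong\Z_p$. If $A$ is an $\F$-algebra then $\mathbf A_{K,A}=(k_\infty\otimes_{\F_p}A)(\!(t)\!)$ for a finite field $k_\infty$, and $\varphi$ is the continuous $A$-linear extension of the Frobenius of $k_\infty(\!(t)\!)$. Fix a topological generator $\gamma\in\Gamma$. The \emph{Herr complex} $\cC(D)=[D\to D\oplus D\to D]$ is the Koszul complex of $\varphi-1$ and $\gamma-1$, placed in degrees $0,1,2$.

\begin{thm}[Emerton--Gee]\label{thm:EG}\leavevmode
\begin{enumerate}[(i)]
\item $\cX_d$ is a Noetherian formal algebraic stack with affine diagonal, and $\cX_{d,\red}$ is of finite type over $\F$.
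\item If $A$ is finite, the tensor category of $(\varphi,\Gamma)$-modules over $A$ is equivalent to that of continuous representations of $G_K$ on finite projective $A$-modules, and $\cC$ computes Galois cohomology. The framed deformation ring $R^\square_{\bar\rho}$ is a versal ring of $\cX_d$ at $\bar\rho$.
\item For every coefficient ring $A$, the complex $\cC(D)$ is perfect over $A$ with Tor amplitude in $[0,2]$. Its formation commutes with derived base change along maps of coefficient rings, and $H^1(\cC(D))$ classifies extensions of the trivial $(\varphi,\Gamma)$-module by $D$.
\item Let $A'\to A$ be a square-zero extension of coefficient rings with kernel $N$. There is a class in $H^2(\cC(\ad D))\otimes_AN$, functorial in the extension, which vanishes if and only if $D$ lifts to $A'$.
\end{enumerate}
\end{thm}

For (i) see \cite[Theorem 1.2.1, \S 3.2]{EG}, and for the rest see \cite[\S\S 3.6, 5.1]{EG}. The class in (iv) measures the failure of lifts of $\varphi$ and $\gamma$ to commute.

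\begin{thm}[{\cite[Theorem 1.1]{BIP}}]\label{thm:BIP}
For every $d$-dimensional representation $\bar\rho$ of $G_K$ over a finite extension of $\F$, the ring $R^\square_{\bar\rho}$ is a complete intersection of dimension $1+d^2+d^2[K:\Q_p]$.
\end{thm}

By a \emph{thickening} we mean a closed algebraic substack $Z\subset\cX_d$ containing $\cX_{d,\red}$. Thickenings are of finite type over some $\cO/\varpi^n$, and $\cX_d$ is their filtered union. By Theorem~\ref{thm:EG}(iii), the modules $H^2(\cC(\ad D))$ commute with base change. They define a coherent sheaf $\cH$ on every thickening.

\subsection{Pairs}

Until the end of Section~\ref{sec:key}, all coefficient rings are $\F$-algebras. We write $D(1)$ for the twist of $D$ by $\omega$.

\begin{defn}
A \emph{pair} over $A$ is a $(\varphi,\Gamma)$-module $D$ together with a morphism $\xi\colon D\to D(1)$. For two pairs $E'=(D',\xi')$ and $E''=(D'',\xi'')$, we let $\cC(E',E'')$ be the mapping fibre of
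\[
\cC(D'^\vee\otimes D'')\longrightarrow\cC(D'^\vee\otimes D''(1)),\qquad f\longmapsto \xi''\circ f-f(1)\circ\xi'.
\]
\end{defn}

This complex is perfect with Tor amplitude in $[0,3]$, and it commutes with derived base change.

\begin{lem}\label{lem:pairs}
Let $E'$ and $E''$ be pairs over $A$.
\begin{enumerate}[(i)]
\item The functor $B\mapsto\Hom(E'_B,E''_B)$ is represented by $\V(\cQ)$ for a finite $A$-module $\cQ$, whose formation commutes with base change.
\item The groupoid of extensions $0\to E''\to E\to E'\to0$ is the action groupoid of the $0$-cochains of $\cC(E',E'')$ on its $1$-cocycles.
\end{enumerate}
\end{lem}

\begin{proof}
The functor in (i) is $B\mapsto H^0(\cC(E',E'')\otimes^L_AB)$, so we may take $\cQ=H^0(\cC(E',E'')^\vee)$.

For (ii), split the underlying modules of an extension. The off-diagonal entries of $\varphi$, $\gamma$ and $\xi$ are then $a\circ\varphi$, $b\circ\gamma$ and $z$, for unique $a,b\in D'^\vee\otimes D''$ and $z\in D'^\vee\otimes D''(1)$. The three operators commute if and only if
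\[
(\varphi-1)b=(\gamma-1)a,\qquad(\varphi-1)z=\xi''a-a(1)\xi',\qquad(\gamma-1)z=\xi''b-b(1)\xi'.
\]
This is the cocycle condition. By the last assertion of Theorem~\ref{thm:EG}(iii), continuity of the $\Gamma$-action imposes no further condition. Changing the splitting changes $(a,b,z)$ by a coboundary.
\end{proof}

\subsection{The stack of singularities}

\begin{lem}\label{lem:duality}
Let $D$ be a $(\varphi,\Gamma)$-module over $A$. Then $\V(H^2(\cC(\ad D)))$ represents the functor $B\mapsto\Hom(D_B,D_B(1))$, compatibly with scaling and with base change in $A$.
\end{lem}

\begin{proof}
A morphism $\xi$ over $B$ gives a map $\ad D_B\to\mathbf 1_B(1)$, $f\mapsto\operatorname{tr}(\xi f)$. By base change from $\F$ we have $H^2(\cC(\mathbf 1_B(1)))=B$. So $\xi$ gives a linear form on $H^2(\cC(\ad D_B))$. This defines a morphism between two affine $A$-schemes of finite type. To see that it is an isomorphism, it suffices to check that it is bijective on $B$-points for every finite $\F$-algebra $B$.

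In that case let $V$ be the Galois representation attached to $\ad D_B$, and write $(-)^*$ for the $\F$-linear dual. Tate duality and the right exactness of $H^2$ give
\[
\Hom_{B[G_K]}(V,B(1))=H^2(G_K,V\otimes_BB^*)^*=\Hom_B(H^2(G_K,V),B).\qedhere
\]
\end{proof}

We define $\Sing_d$ to be the reduced stack underlying $\V(\cH)$ over $\cX_{d,\red}$. By the lemma, it is the underlying reduced substack of the stack of all pairs of rank $d$. It is of finite type over $\F$, and $\Gm$ acts on it by scaling $\xi$.

Since $\omega^r=1$, the iterate $\xi^r$ is an endomorphism of $D$. The coefficients $c_1,\dots,c_d$ of its characteristic polynomial are invariant under $\varphi$ and $\Gamma$, so they lie in $H^0(\cC(\mathbf 1_A))=A$. Thus $c_j$ is a global function on $\Sing_d$, homogeneous of degree $rj$ in $\xi$.

\begin{defn}
We let $\Nilp_d\subset\Sing_d$ be the reduced closed substack cut out by $c_1,\dots,c_d$. Its $\Fbar$-points are the pairs in which $\xi$ is nilpotent.
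\end{defn}

\subsection{Simple subobjects}

The next lemma needs a proof because most maximal ideals of $\mathbf A_{K,A}$ do not lie over maximal ideals of $A$.

\begin{lem}\label{lem:sub}
Let $f\colon D''\to D$ be a morphism of $(\varphi,\Gamma)$-modules over $A$ which is injective modulo every maximal ideal of $A$. Then $f$ is split injective as a map of modules. In particular its cokernel is a $(\varphi,\Gamma)$-module whose formation commutes with base change.
\end{lem}

\begin{proof}
Put $A_\infty=k_\infty\otimes_{\F_p}A$ and $q=|k_\infty|$. The endomorphism $\psi=\varphi^{[k_\infty:\F_p]}$ of $A_\infty(\!(t)\!)$ is $A_\infty$-linear and sends $t$ to $t^q$. Let $I$ be the zeroth Fitting ideal of the cokernel of $f^\vee$. We must show that $I$ is the unit ideal.

The cokernel is isomorphic to its pullback along $\psi$, so $\psi(I)$ generates $I$. Equivalently $I=\bigoplus_{0\le j<q}\psi(I)t^j$. Hence the ideal $I^+=I\cap A_\infty[\![t]\!]$ is generated by $\psi(I^+)$, and so by $\psi^n(I^+)$ for every $n$. Let $\mathfrak a\subset A_\infty$ be the ideal of constant terms of elements of $I^+$. Since $\psi^n(g)\equiv g(0)$ modulo $t^{q^n}$, the ideals $I^+$ and $\mathfrak aA_\infty[\![t]\!]$ agree modulo every power of $t$. Ideals of the Noetherian ring $A_\infty[\![t]\!]$ are $t$-adically closed, so the two are equal.

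Let $\m\subset A$ be maximal. Then $\mathbf A_{K,A}/\m=(A_\infty/\m)(\!(t)\!)$ is a product of fields, so $f^\vee$ is surjective modulo $\m$. Thus $\mathfrak a+\m A_\infty=A_\infty$. As $A_\infty$ is finite over $A$, we conclude that $\mathfrak a=A_\infty$.
\end{proof}

Pairs over $\Fbar$ form an abelian category in which all objects have finite length.

\begin{lem}\label{lem:simple}
After a finite extension of $\F$, there is a finite list of pairs $\sigma$, each defined over a torus $\Lambda=\Gm^e$ with $e\in\{1,2\}$, with the following properties.
\begin{enumerate}[(i)]
\item The fibres $\sigma_\lambda$, for $\lambda\in\Lambda(\Fbar)$, are exactly the simple pairs of rank at most $d$, and each of these occurs finitely many times.
\item In each $\sigma$, the map $\xi$ is either zero or invertible.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathrm{ur}_\lambda$ be the free $(\varphi,\Gamma)$-module of rank one over $\F[\lambda^{\pm1}]$ with a basis vector on which $\varphi$ acts by $\lambda$ and $\Gamma$ acts trivially. Its fibres are the unramified characters, each occurring finitely many times. Up to unramified twist, $G_K$ has finitely many irreducible representations $\rho$ over $\Fbar$ of dimension at most $d$.

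Let $(V,\xi)$ be simple. Then $\xi$ is zero or invertible. If it is zero, $V$ is irreducible, and we use the families $(\rho\otimes\mathrm{ur}_\lambda,0)$.

Suppose $\xi$ is invertible. Choose an irreducible $\rho$ which embeds in $V$, and let $m\ge1$ be minimal with $\rho(m)\cong\rho$. After fixing such an isomorphism, $\xi^m$ acts on $\Hom(\rho,V)$. Embed $\rho$ in $V$ by an eigenvector. It generates a subpair $\bigoplus_{0\le i<m}\rho(-i)$, which must be $V$. Here $\xi$ permutes the summands cyclically and is determined up to isomorphism by one nonzero scalar. Replacing $\xi$ by $\mu\xi$ multiplies this scalar by $\mu^m$. Conversely, every such pair is simple, since its summands are pairwise non-isomorphic. So the simple pairs with invertible $\xi$ lie in finitely many families $(V\otimes\mathrm{ur}_\lambda,\mu\xi)$ over $\Gm^2$. The determinant of the representation and the value of $\det(\xi^r)$ determine $(\lambda,\mu)$ up to finitely many choices.
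\end{proof}

\section{Cohomology on the stack of singularities}\label{sec:key}

In this section we prove the main geometric result and deduce Theorem~\ref{thm:A}.

\subsection{Statement}

We treat two cases together. Let $(Y_d,H)$ be either $(\Sing_d,1)$ or $(\Nilp_d,\Gm)$, and put $\cY_d=[Y_d/H]$. Each character $n\in X^*(H)$ gives a line bundle $\cL^n$ on $\cY_d$. We allow $d=0$, where $\cY_0=BH$.

In the second case, $\cY_d$ classifies triples $(D,\cL,\xi)$ with $\xi\colon D\to D(1)\otimes\cL$. We still call these pairs. The lemmas of the previous section apply to them, because $\cL$ is Zariski locally trivial. In this case we only use those families $\sigma$ of Lemma~\ref{lem:simple} for which $\xi=0$, and these make sense for any $\cL$.

\begin{defn}
Let $S$ be a separated $\F$-scheme of finite type. A complex $M\in\Dbc(\cY_d\times S)$ is \emph{small} if $H^i(\cY_d\times S,M\otimes\cL^n)=0$ for all but finitely many $(i,n)\in\Z\times X^*(H)$.
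\end{defn}

Small complexes are stable under shifts, cones and direct summands.

\begin{thm}\label{thm:key}
In both cases, and for every $S$, all objects of $\Dbc(\cY_d\times S)$ are small.
\end{thm}

The statement is insensitive to finite extensions of $\F$, so we assume that the families of Lemma~\ref{lem:simple} are defined over $\F$.

\subsection{A contraction lemma}

Let $\sigma$ be one of these families, of rank $a$ and over the torus $\Lambda$. Put $\cB=\cY_{d-a}\times S\times\Lambda$. Let $\beta\colon\cE\to\cB$ be the stack which, over a point $(E',s,\lambda)$, classifies a line bundle $L$ and an extension of pairs
\[
0\to\sigma_\lambda\otimes L\to E\to E'\to0.
\]

\begin{lem}\label{lem:contraction}
The stack $\cE$ is algebraic and of finite type. For every coherent sheaf $M$ on $\cE$, we have $R\beta_*M\in\Dbc(\cB)$.
\end{lem}

\begin{proof}
Both claims are smooth local on $\cB$, so we replace $\cB$ by an affine scheme $\Spec A$ on which $\cL$ is trivial. Choose a quasi-isomorphism $P^\bullet\to\cC(E',\sigma_\lambda)$, where $P^\bullet$ is a complex of finite projective $A$-modules in degrees $[0,3]$. Let $V_0$ be the vector group attached to $P^0$, and let $V_1$ be the closed subscheme of cocycles in the vector group attached to $P^1$. By Lemma~\ref{lem:pairs}(ii) and base change, extensions with a trivialization of $L$ are classified by $[V_1/V_0]$. Changing the trivialization scales all cochains. Therefore
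\[
\cE=[V_1/(V_0\rtimes\Gm)].
\]

The action of $\Gm$ grades $\cO(V_0)$ and $\cO(V_1)$. Both rings are generated over $A$ by finitely many linear functions, which we place in degree $1$. The sheaf $M$ is a finitely generated graded $\cO(V_1)$-module with a compatible action of $V_0$. So each graded piece of $M$ is finite over $A$, and $M$ vanishes in degrees below some integer $m_0$.

Since $\Gm$ is linearly reductive, $R\Gamma(\cE,M)$ is the degree $0$ part of the normalized Hochschild complex of $V_0$ with coefficients in $M$. The $j$th term of that complex is $M\otimes_A(\cO(V_0)_{>0})^{\otimes j}$. Its degree $0$ part is finite over $A$, and vanishes for $j>-m_0$.
\end{proof}

\subsection{The induction}\label{ss:induction}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
We use induction on $d$. For $d=0$ the claim holds because $S$ has finite cohomological dimension and a coherent complex on $BH\times S$ has finitely many weights.

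Let $d>0$. We use a second induction on the dimension $\delta$ of the support of $M$, for all $S$ simultaneously. Stabilizers in $\cY_d$ have dimension at most $d^2+1$, so $\delta$ is bounded below and this induction can start. Thus we assume that, for every $S$, all complexes with support of dimension less than $\delta$ are small. This has the following consequence.

\begin{itemize}
\item[$(*)$] Let $T\subset\cY_d\times S$ be an integral closed substack of dimension $\delta$, and let $M$ be a coherent sheaf on $T$. Suppose that some small $M'\in\Dbc(T)$ is isomorphic to $M^{\oplus m}$, with $m\geq1$, over a dense open $U\subset T$. Then $M$ is small.
\end{itemize}

Indeed, the cohomology sheaves of $M'$ in nonzero degrees are supported on $T\setminus U$, so $H^0(M')$ is small. Extend the graph of the isomorphism over $U$ to a coherent subsheaf of $H^0(M')\oplus M^{\oplus m}$. Its two projections have kernel and cokernel supported on $T\setminus U$. Hence $M^{\oplus m}$ is small, which proves $(*)$.

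By d\'evissage, it suffices to treat a coherent sheaf $M$ on an integral closed substack $T\subset\cY_d\times S$ of dimension $\delta$. Let $E$ be the universal pair on $T$.

\medskip\noindent\emph{Step 1: Choosing a family of simple subobjects.}
For each family $\sigma$, Lemma~\ref{lem:pairs}(i) gives a coherent sheaf $\cQ_\sigma$ on $T\times\Lambda$ such that $\V(\cQ_\sigma)$ classifies morphisms $\sigma_\lambda\to E$. An $\Fbar$-point $(x,\lambda)$ lies in the support of $\cQ_\sigma$ if and only if $\sigma_\lambda$ embeds in $E_x$. Now $E_x$ has at least one simple subobject, and only finitely many up to isomorphism. If $\xi$ is nilpotent, it vanishes on all of them.

So the supports of the $\cQ_\sigma$ are quasi-finite over $T$, and together they meet every fibre over an $\Fbar$-point. We can therefore fix $\sigma$ and a reduced irreducible component $W$ of the support of $\cQ_\sigma$ which dominates $T$. Then $\dim W=\delta$. Put $\overline\Lambda=(\mathbf P^1)^e$, and let $\overline W$ be the closure of $W$ in $T\times\overline\Lambda$. The boundary $\overline W\setminus W$ has dimension less than $\delta$.

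\medskip\noindent\emph{Step 2: Every coherent sheaf on $W$ is small.}
Here we regard $W$ as a closed substack of $\cY_d\times(S\times\Lambda)$. Consider the projective morphism
\[
\pi\colon P=\Proj\Sym(\cQ_\sigma|_W)\longrightarrow W.
\]
Over a dense open of $W$, the sheaf $\cQ_\sigma|_W$ is locally free of positive rank. There $\pi$ is a projective bundle, so $R\pi_*\pi^*M_1\cong M_1$ for every coherent sheaf $M_1$ on $W$. By $(*)$ it suffices to show that $R\pi_*M_2$ is small for every coherent sheaf $M_2$ on $P$. Filtering $M_2$, we may assume that it is a sheaf on $P_\red$.

The stack $P$ classifies a point $(E,s,\lambda)$ of $W$, a line bundle $L$, and a morphism $\sigma_\lambda\otimes L\to E$ which is nonzero at every closed point. Since the fibres of $\sigma$ are simple, this morphism is injective at every closed point. By Lemma~\ref{lem:sub}, its cokernel $E'$ is a pair of rank $d-a$. Let $P'\subset P$ be the closed substack on which $E'$ lies in $\cY_{d-a}$. It contains $P_\red$, because it contains all $\Fbar$-points of $P$. But $P'$ is also the closed substack of $\cE$ on which $(E,s,\lambda)$ lies in $W$. So $M_2$ is a coherent sheaf on $\cE$, and
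\[
H^i(W,R\pi_*M_2\otimes\cL^n)=H^i(\cE,M_2\otimes\cL^n)=H^i(\cB,R\beta_*M_2\otimes\cL^n).
\]
By Lemma~\ref{lem:contraction} and the induction on $d$, almost all of these groups vanish.

\medskip\noindent\emph{Step 3: Every coherent sheaf on $\overline W$ is small.}
Let $M_1$ be such a sheaf. Cover $\overline\Lambda$ by its $2^e$ standard affine opens, and let $\Lambda'$ be an intersection of some of them. By the \v Cech spectral sequence, it suffices to show that almost all of the groups
\[
H^i_n:=H^i(\cY_d\times S\times\Lambda',M_1\otimes\cL^n)
\]
vanish. The open subset $\Lambda\subset\Lambda'$ is the non-vanishing locus of a monomial $f\in\cO(\Lambda')$. The cone of multiplication by $f$ on $M_1$ is supported on $\overline W\setminus W$, so it is small. Hence $f$ acts bijectively on $H^i_n$ for almost all $(i,n)$. For those $(i,n)$, flat base change gives
\[
H^i_n=H^i_n[1/f]=H^i(W,M_1|_W\otimes\cL^n).
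\]
By Step 2, almost all of these groups vanish.

\medskip\noindent\emph{Step 4: Conclusion.}
The projection $\varrho\colon\overline W\to T$ is projective, and $\overline W\setminus W$ does not dominate $T$. By generic flatness there is a dense open $U\subset T$ over which $\overline W=W$ and $\varrho$ is finite locally free, of some degree $m\ge1$. The monomials in the coordinates of $\Lambda$ generate $\varrho_*\cO$ over $U$. Some $m$ of them form a basis at the generic point, so after shrinking $U$ we have $\varrho_*\cO|_U\cong\cO_U^{\oplus m}$. Thus $R\varrho_*\varrho^*M$ is isomorphic to $M^{\oplus m}$ over $U$. It is small by Step 3, so $M$ is small by $(*)$.
\end{proof}

\subsection{Consequences}

\begin{cor}\label{cor:graded}
Let $Z$ be a thickening, and let $M=\bigoplus_nM_n$ be a finitely generated quasi-coherent graded module over $\Sym\cH$ on $Z$.
\begin{enumerate}[(i)]
\item There is an integer $i_0$ such that $H^i(Z,M_n)=0$ for all $i>i_0$ and all $n$.
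\item If $M$ is supported on $\Nilp_d$, then $H^i(Z,M_n)=0$ for all but finitely many $(i,n)$.
\end{enumerate}
\end{cor}

\begin{proof}
Filter $M$ by the powers of the nilradical of $\Sym\cH$. This reduces us to the case of a $\Gm$-equivariant coherent sheaf on $\Sing_d$. In (ii), a further filtration reduces us to a sheaf on $\Nilp_d$. Both stacks are affine over $Z$, so the two claims are the two cases of Theorem~\ref{thm:key} with $S=\Spec\F$.
\end{proof}

As in \cite{EGH,DEG}, the category $\Coh(\cX_d)$ is the colimit of the categories $\Dbc(Z)$ over all thickenings, under pushforward. If $\cF$ comes from $Z$, then $H^i(\cX_d,\cF)=H^i(Z,\cF)$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Corollary~\ref{cor:graded}(i) to each cohomology sheaf of $\cF$, regarded as a graded module concentrated in degree $0$.
\end{proof}

A simpler form of the same induction gives a finiteness statement. Let $\Sigma$ be a finite set of irreducible representations of $G_K$ over $\Fbar$. Call an $\Fbar$-point of $\cX_d$ a \emph{$\Sigma$-point} if all its Jordan--H\"older factors lie in $\Sigma$.

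\begin{prop}\label{prop:finite}
Let $M$ be a coherent sheaf on a thickening $Z$ such that all $\Fbar$-points of its support are $\Sigma$-points. Then $H^*(Z,M)$ has finite length over $\cO$.
\end{prop}

\begin{proof}
We may assume that $Z=\cX_{d,\red}$ and that the members of $\Sigma$ are defined over $\F$. We regard all $(\varphi,\Gamma)$-modules as pairs with $\xi=0$.

First, the $\Sigma$-points are the $\Fbar$-points of a reduced closed substack $\cX_d^\Sigma$. To see this by induction on $d$, take $\sigma\in\Sigma$ of dimension $a\le d$. The stack $(\Proj\Sym\cQ_\sigma)_\red$ is projective over $\cX_{d,\red}$, and by Lemma~\ref{lem:sub} it maps to $\cX_{d-a,\red}$. The preimage of $\cX^\Sigma_{d-a}$ has closed image in $\cX_{d,\red}$, and $\cX_d^\Sigma$ is the union of these images.

Now repeat the argument of \S\ref{ss:induction} with $\cX_d^\Sigma$ in place of $\cY_d$, with $S$ and $\Lambda$ both equal to $\Spec\F$, and with ``small'' meaning that the total cohomology is finite-dimensional. In Step 1 we obtain $W=T$, so Step 2 completes the proof.
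\end{proof}

\section{Ext groups}

In this section we construct singular support on $\cX_d$ and prove the remaining results of the introduction.

\subsection{Local Ext sheaves}

A \emph{chart} is a smooth morphism $\Spf C\to\cX_d$, where $C$ is a Noetherian adic $\cO$-algebra. If $J\subset C$ is the ideal of topologically nilpotent elements, then $C$ is $J$-adically complete and $C/J$ is of finite type over $\F$.

Let $\cF,\cG\in\Dbc(Z)$. By definition $\Ext^n(\cF,\cG)=\varinjlim_{Z'\supset Z}\Ext^n_{Z'}(\cF,\cG)$. We put
\[
\sExt^j(\cF,\cG)=\varinjlim_{Z'\supset Z}\sExt^j_{Z'}(\cF,\cG).
\]
This is a quasi-coherent sheaf on $Z$, which vanishes for $j\ll0$. The colimit of the local-to-global spectral sequences is a spectral sequence
\begin{equation}\label{eq:ss}
E_2^{i,j}=H^i(Z,\sExt^j(\cF,\cG))\Longrightarrow\Ext^{i+j}(\cF,\cG),
\end{equation}
which is multiplicative when $\cF=\cG$.

On a chart, $\sExt^j(\cF,\cG)$ is given by $\Ext^j_C(\cF_C,\cG_C)$. Indeed, for finitely generated $J$-power torsion modules $M$ and $M'$, the map
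\[
\varinjlim_n\Ext^j_{C/J^n}(M,M')\to\Ext^j_C(M,M')
\]
is bijective. It is so for $j=0$, and for $j>0$ every class on either side is killed by embedding $M'$ in a larger finitely generated $J$-power torsion module. For the right side, this uses that the injective hull of $M'$ is $J$-power torsion.

\subsection{Cohomology operators}\label{ss:operators}

\begin{prop}\label{prop:operators}
For $\cF,\cG\in\Dbc(Z)$, the sum $\sExt^*(\cF,\cG)$ is naturally a finitely generated graded module over $\Sym\cH$, with $\cH$ in degree $2$. Composition is bilinear over $\Sym\cH$.
\end{prop}

\begin{proof}
Fix a chart $\Spf C$, and let $\Spec B$ be the preimage of $Z$. Choose generators $y_j$ of $J$ and lifts $x_i$ of generators of the $\F$-algebra $C/J$. Let $R$ be the completion of $\cO[x,y]$ along $\mathfrak j=(\varpi,y)$. It is a regular ring of finite dimension, and $C=R/I$ for some ideal $I$.

\medskip\noindent\emph{Step 1: The chart is a local complete intersection.}
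Let $\m\subset C$ be a maximal ideal. Its residue field $k$ is finite, and it defines a representation $\bar\rho$ over $k$. The rings $\widehat C_\m$ and $R^\square_{\bar\rho}$ are versal at the same point, so they become isomorphic after adjoining formal variables. By Theorem~\ref{thm:BIP}, $I$ is locally generated by a regular sequence. In particular $I/I^2$ is projective over $C$.

By the local Euler characteristic formula, the tangent space $Z^1(G_K,\ad\bar\rho)$ of $R^\square_{\bar\rho}$ has dimension $d^2+d^2[K:\Q_p]+\dim H^2(G_K,\ad\bar\rho)$. Comparing with Theorem~\ref{thm:BIP}, we find
\begin{equation}\label{eq:count}
\dim_k\Der_\cO(C,k)+1-\dim C_\m=\dim_k(\cH_B\otimes_Bk).
\end{equation}

\medskip\noindent\emph{Step 2: The operators.}
Represent $\cF_C$ by a bounded above complex $F$ of finite free $C$-modules, and lift its differential $\partial$ to matrices $\tilde\partial$ over $R$. Then $\tilde\partial^2$ has entries in $I$. For $\alpha\in\Hom_C(I/I^2,C)$, the matrices $\alpha(\tilde\partial^2)$ define a chain map $\chi_\alpha\colon F\to F[2]$. These are the operators of \cite[\S1]{Eis}. They are natural in the derived category of $C$, and they make $\Ext^*_C(\cF_C,\cG_C)$ a graded module over $\Sym_C(I/I^2)^\vee$ for which composition is bilinear. Because $R$ has finite global dimension, this module is finitely generated by Gulliksen's theorem \cite{Gul}; see \cite{AS} for the comparison of the various constructions of the operators.

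Let $\mathfrak b=\ker(R\to B)$ and $N=I/\mathfrak bI$. The Ext groups are $B$-modules, so the action factors through $N^\vee=\Hom_B(N,B)$. Every $\cO$-linear derivation $R\to B$ is a linear combination of partial derivatives, so it lifts to a derivation $\eta\colon R\to C$. The identity $\eta(\tilde\partial^2)=\eta(\tilde\partial)\partial+\partial\eta(\tilde\partial)$ shows that $\eta|_I$ acts by zero. Thus the action factors through the cokernel of $\Der_\cO(R,B)\to N^\vee$.

\medskip\noindent\emph{Step 3: This cokernel is $\cH_B$.}
For $n\gg0$ we have $\mathfrak j^n\subset\mathfrak b$ and, by the Artin--Rees lemma, $I\cap\mathfrak j^n\subset\mathfrak bI$. Then $A'=R/(\mathfrak bI+\mathfrak j^n)$ is a square-zero extension of $A=R/(I+\mathfrak j^n)$ by $N$. The obstruction of Theorem~\ref{thm:EG}(iv) to lifting the universal $(\varphi,\Gamma)$-module $D_A$ is an element of $\cH_B\otimes_BN$, independent of $n$. For each finite $B$-module $M$ it gives a map
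\[
\theta_M\colon\Hom_B(N,M)\to\cH_B\otimes_BM.
\]
Let $A'_\alpha$ be the pushout of $A'$ along $\alpha\colon N\to M$. Then $\theta_M(\alpha)=0$ if and only if $D_A$ lifts to $A'_\alpha$. Since the chart is smooth, this holds if and only if $C\to A$ lifts to an $\cO$-algebra map $C\to A'_\alpha$. This in turn holds if and only if $\alpha$ is the restriction of a derivation $R\to M$. So the kernel of $\theta_M$ is the image of $\Der_\cO(R,M)$.

Take $M=k$, the residue field at $\m$. The source of $\theta_k$ has dimension $\dim R_\m-\dim C_\m$. Its kernel has dimension $(\dim R_\m-1)-\dim_k\Der_\cO(C,k)$. By \eqref{eq:count}, $\theta_k$ is surjective. Since $N$ is projective, $\theta_k=\theta_B\otimes k$, so $\theta_B$ is surjective by Nakayama's lemma. We obtain an action of $\Sym\cH_B$ with the required properties.

\medskip\noindent\emph{Step 4: Gluing.}
Let $\Spf C_1\to\Spf C$ be a smooth morphism of charts, and use the subscript $1$ for the corresponding objects on $C_1$. Lift $C\to C_1$ to a map $R\to R_1$ which sends $\mathfrak j$ into $\mathfrak j_1$. This gives a restriction map $N_1^\vee\to N^\vee\otimes_BB_1$. By functoriality of the obstruction, it is compatible with the two surjections onto $\cH_{B_1}$. By flatness, $\Ext^*_{C_1}(\cF_{C_1},\cG_{C_1})=\Ext^*_C(\cF_C,\cG_C)\otimes_BB_1$. We may compute the operators over $C_1$ from the image of $\tilde\partial$, and then an element of $N_1^\vee$ acts as its restriction does. So the two actions of $\cH_{B_1}$ agree. The actions are therefore independent of all choices, and they descend to $Z$.
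\end{proof}

The construction is compatible with enlarging $Z$, and the stack $\V(\cH)$ over $Z$ has the same underlying space as $\Sing_d$.

\begin{defn}\label{def:SS}
The \emph{singular support} $\SSupp(\cF)\subset\Sing_d$ of $\cF\in\Coh(\cX_d)$ is the support of the $\Sym\cH$-module $\sExt^*(\cF,\cF)$.
\end{defn}

By bilinearity, $\sExt^*(\cF,\cG)$ is supported on $\SSupp(\cF)\cap\SSupp(\cG)$.

\subsection{The boundedness criterion}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume (i). Then $\sExt^*(\cF,\cG)$ and $\sExt^*(\cG,\cF)$ are supported on $\Nilp_d$. Apply Corollary~\ref{cor:graded}(ii) to their even and odd parts. It shows that the $E_2$-page of \eqref{eq:ss} has finitely many nonzero terms. This proves (ii) and (iii), and each of these implies (iv).

Now assume that (i) fails, with $\cF\in\Dbc(Z)$. We show that (iv) fails. Some $c_j$ does not vanish identically on $\SSupp(\cF)$. The nilradical of $\Sym\cH$ on $Z$ is a nilpotent ideal containing $p$. So for $b\gg0$, the $p^b$th power of a local lift of $c_j$ to $\Sym^{rj}\cH$ does not depend on the lift. These powers glue to a section $c\in H^0(Z,\Sym^w\cH)$, where $w=rjp^b$. Consider \eqref{eq:ss} with $\cG=\cF$, and put
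\[
v=c\cdot\mathrm{id}_\cF\in E_2^{0,2w}.
\]
This element is central in $E_2$. It is not nilpotent, since otherwise $c$ would vanish on $\SSupp(\cF)$.

We finish with an argument of Quillen \cite{Qui}. Enlarge $b$ so that $p^b$ kills $\cO_Z$. If $u$ is a central element of even degree in $E_m$, then $d_m(u^{p^b})=p^bu^{p^b-1}d_m(u)=0$, and $u^{p^b}$ gives a central element of $E_{m+1}$. So for each $m$, some power of $v$ survives to $E_m$. By Corollary~\ref{cor:graded}(i), the spectral sequence has finitely many nonzero columns. Hence some power of $v$ is a permanent cycle. Its powers are nonzero elements of $E_\infty^{0,*}\subset E_2^{0,*}$. Thus $\Ext^n(\cF,\cF)\neq0$ for infinitely many $n>0$.
\end{proof}

\begin{cor}\label{cor:finitelength}
Let $\Sigma$ be a finite set of irreducible representations, and let $\cF,\cG\in\Coh(\cX_d)$. Suppose that for one of the two complexes, all $\Fbar$-points of the support are $\Sigma$-points. Then each $\Ext^n(\cF,\cG)$ has finite length. If moreover one of them has nilpotent singular support, then $\bigoplus_n\Ext^n(\cF,\cG)$ has finite length.
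\end{cor}

\begin{proof}
Each sheaf $\sExt^j(\cF,\cG)$ is coherent and satisfies the hypothesis of Proposition~\ref{prop:finite}. The first claim follows from \eqref{eq:ss}, and the second then follows from Theorem~\ref{thm:B}.
\end{proof}

\subsection{The analogue of the Lazard--Serre theorem}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Every irreducible factor over $K$ of the $p$th cyclotomic polynomial has degree $r$. So $\GL_d(K)$ contains an element of order $p$ if and only if $r\le d$. This proves that (ii) and (iii) are equivalent.

Assume that $r>d$, and let $(V,\xi)$ be a pair of rank $d$ over $\Fbar$. Let $V'$ be the quotient of $V$ by the union of the kernels of the iterates of $\xi$. Then $\xi$ induces an isomorphism $V'\cong V'(1)$. Taking determinants, we see that $r$ divides $\dim V'$, so $V'=0$. Hence $\Sing_d=\Nilp_d$, and (i) follows from Theorem~\ref{thm:B}.

Assume that $r\le d$, and put
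\[
\bar\rho=(1\oplus\omega\oplus\dots\oplus\omega^{r-1})\oplus1^{\oplus(d-r)}.
\]
The first summand is isomorphic to its twist by $\omega$, so there is a non-nilpotent map $\bar\rho\to\bar\rho(1)$. Let $T\subset\cX_{d,\red}$ be the reduced closure of the point $\bar\rho$. We claim that $\SSupp(\cO_T)$ contains the whole fibre of $\Sing_d$ over $\bar\rho$. By Theorem~\ref{thm:B}, this shows that (i) fails.

Choose a chart $\Spf C$ and a maximal ideal $\m\subset C$ lying over $\bar\rho$, with residue field $k$. The residual gerbe of $\bar\rho$ is regular and open in $T$. So the pullback of $\cO_T$ to $C_\m$ is a regular local ring, and by the Koszul resolution $k$ lies in the thick subcategory which it generates. It therefore suffices to show that $\Ext^*_C(k,k)$ has full support over the polynomial ring $\Sym_k(\cH\otimes k)$.

Since $C_\m$ is a complete intersection, Tate's formula \cite{Tate} gives
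\[
\sum_n\dim_k\Ext^n_C(k,k)\,z^n=\frac{(1+z)^\epsilon}{(1-z^2)^{\epsilon-\dim C_\m}},\qquad\epsilon=\dim_k\m/\m^2.
\]
So this module has Krull dimension $\epsilon-\dim C_\m$. The representation $\bar\rho$ lifts to $\cO$, by taking Teichm\"uller lifts. By smoothness of the chart, $C\to k$ lifts to an $\cO$-algebra map $C\to\cO'/\varpi^2$, where $\cO'/\cO$ is unramified with residue field $k$. Hence $\varpi\notin\m^2$, and $\epsilon=\dim_k\Der_\cO(C,k)+1$. By \eqref{eq:count}, the Krull dimension of $\Ext^*_C(k,k)$ equals $\dim_k(\cH\otimes k)$. So it has full support, as claimed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
By Theorem~\ref{thm:B} and full faithfulness, $\mathfrak A(\pi)$ has nilpotent singular support if and only if $\Ext^n(\pi,\pi)=0$ for $n\gg0$. By Frobenius reciprocity,
\[
\Ext^n(\pi,\pi)=H^n(U,R\Hom_\cO(\F,\pi)).
\]
If $U$ has no element of order $p$, this vanishes for $n>\dim U+1$ by \cite{Laz,Ser}.

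Suppose that $g\in U$ has order $p$. Since $\F$ is a direct summand of $\pi|_U$, the group $H^n(U,\F)$ is a direct summand of $\Ext^n(\pi,\pi)$. Choose a finite quotient $\overline U$ of $U$ in which $g$ is nontrivial. By Evens' theorem \cite{Ev}, the infinite-dimensional algebra $H^*(\langle g\rangle,\F)$ is a finite module over $H^*(\overline U,\F)$, and hence over $H^*(U,\F)$. Each graded piece of $H^*(\langle g\rangle,\F)$ is one-dimensional, so $H^*(U,\F)$ is nonzero in infinitely many degrees.
\end{proof}

\end{document}
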